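\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sX}{\mathsf{X}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Add}{\mathsf{Add}}
\DeclareMathOperator{\thick}{\mathsf{thick}}

\title{Fishing for complements with lighter tackle}
\author{Claude}
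\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angeleri H\"ugel, Pauksztello and Vit\'oria characterised the presilting objects, classic or large, that are direct summands of silting objects. We give a short, self-contained proof of their theorem. One resolution lemma reduces both cases to finding a suitable preenvelope of a single object. In the large case this preenvelope is the homotopy colimit of a sequence of alternating truncations. The argument uses no enhancement and no transfinite construction, and it proves the large case in every triangulated category with coproducts.
\end{abstract}

\maketitle

\section{Introduction}

The completion of rigid objects has been studied since Bongartz \cite{Bo} proved that, over a finite-dimensional algebra, each partial tilting module of projective dimension one is a summand of a tilting module. In higher projective dimension a finite-dimensional complement may not exist \cite{RS}, although one can always be found among arbitrary modules \cite{AC}.

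Silting theory shows the same contrast. For \emph{classic} silting objects \cite{AI,KV}, completion can fail even among the perfect complexes over a finite-dimensional algebra \cite{LZ,Ka}. The \emph{large} silting objects of \cite{NSZ,PV}, which live in categories with coproducts, leave more room. Angeleri H\"ugel, Pauksztello and Vit\'oria \cite{APV} found a criterion for each setting. For a presilting object $X$ and a silting object $M$, with additive closures $\sX$ and $\sM$, they consider two conditions:
\begin{enumerate}[label=(\roman*)]
\item $\sM\geq\sX\geq\sM[n]$ for some $n>0$;
\item $\sM\geq\sX$, and $\sV_X\cap\sV_M$ is the coaisle of a co-t-structure.
\end{enumerate}
Here $\sA\geq\sB$ means that $\Hom(\sA,\sB[i])=0$ for all $i>0$, and $\sV_S$ consists of the objects $Y$ with $\Hom(S,Y[i])=0$ for all $i>0$. Our purpose is to give an elementary proof of their main theorem, in the following form.

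\begin{maintheorem}
Let $\sT$ be a triangulated category.
\begin{enumerate}
\item {\rm (Theorem~\ref{large})} Suppose that $\sT$ has set-indexed coproducts. A large presilting object $X$ admits a complement if and only if {\rm (i)} holds for some large silting object $M$.
\item {\rm (Theorem~\ref{classic})} Suppose that $\add(T)$ is precovering for every object $T$. A classic presilting object $X$ admits a complement if and only if {\rm (ii)} holds for some classic silting object $M$.
\end{enumerate}
\end{maintheorem}

In \cite{APV}, part (1) carries the further assumptions that $\sT$ is algebraic and compactly generated. They serve to produce a co-t-structure with coaisle $\sV=\sV_X\cap\sV_M$. Keller's theorem \cite{Ke} presents $\sT$ as the derived category of a dg category, this gives a suitable Frobenius model, and the small object argument of Saor\'in and \v{S}\v{t}ov\'i\v{c}ek \cite{SS} is applied in that model. The coheart is then computed and compared with $\sM$ by means of Postnikov towers. The proofs also draw on the correspondences between silting objects and co-t-structures from \cite{AMV,NSZ,MSSS}.

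We replace all of this by one lemma on resolutions (Lemma~\ref{resolution}), whose proof is a single long exact sequence, and two applications of it.
\begin{itemize}
\item Given a $\sV$-preenvelope $M\to V$ with $\Hom(V,\sV[1])=0$, the lemma resolves $M[n]$ by $X\oplus V$. This shows that $V$ is a complement, in both settings at once (Proposition~\ref{completion}).
\item The lemma also truncates suitably bounded objects into $\sV_X$, or into $\sV_M$, in finitely many steps. In the large setting we start at $M$ and alternate the two truncations. The homotopy colimit can be computed from the even terms or from the odd terms, so it lies in both classes. It is the required preenvelope (Proposition~\ref{alternate}).
\end{itemize}
Like \cite{APV}, we use the fact that a large presilting weak generator is large silting. We include its proof, so that only textbook properties of triangles and homotopy colimits are quoted.

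Several of the ideas come from earlier work. Taking a $\sV$-preenvelope of $M$ as the complement is the strategy of \cite{APV}, which follows \cite{AC}. The computation in Lemma~\ref{resolution} appears, for objects of the coheart, in the proof of \cite[Theorem 4.6]{APV}. Resolving a whole class by its relative projectives is a technique of Auslander and Reiten \cite{AR}; compare also the proof of \cite[Theorem 3.4]{Br}. Alternating truncations and the passage to subsequences are due to Broomhead, Pauksztello and Ploog \cite[\S2]{BPP}, who treat compactly generated t-structures, and \cite[Remark 5.5]{APV} points out cases where the analogous procedure for co-t-structures stops after two steps. Our observation is that for large presilting objects neither termination nor compactness is needed, because $\sV_X$ and $\sV_M$ are closed under cones and coproducts by definition. Homotopy colimits are used for related purposes by Bondarko \cite{Bon}, who constructs perfectly generated co-t-structures and their joins without an enhancement, and by Laking and Zvonareva \cite{LaZ}, who intersect nested silting aisles over a ring.

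Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:silting} introduces the two settings and proves the resolution lemma. Theorem A is proved in Section~\ref{sec:complements}, and Section~\ref{sec:applications} records two consequences of the method. The characterisation of silting-discrete algebras in \cite{APV} is a separate result, which we do not discuss.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\sT$ is a triangulated category with shift $[1]$. Subcategories are full and closed under isomorphisms.

\subsection{Subcategories}

For subcategories $\sA$ and $\sB$, let $\sA*\sB$ consist of the objects $Y$ occurring in a triangle $A\to Y\to B\to A[1]$ with $A\in\sA$ and $B\in\sB$. The operation $*$ is associative by the octahedral axiom. We write ${}^\perp\sA=\{Y\mid\Hom(Y,\sA)=0\}$, and $\thick(\sA)$ for the closure of $\sA$ under shifts in both directions, extensions and summands. The summands of finite coproducts of copies of an object $S$ form $\add(S)$, and those of arbitrary coproducts form $\Add(S)$. As in \cite{APV}, put
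\begin{gather*}
\sV_S=\{Y\mid\Hom(S,Y[i])=0\text{ for all }i>0\},\qquad \sU_S={}^\perp\sV_S,\\
\sW_S=\{Y\mid\Hom(S,Y[i])=0\text{ for all }i\leq0\}.
\end{gather*}
All three are closed under extensions and summands. Moreover $\sV_S$ is closed under $[1]$, hence under cones, while $\sU_S$ and $\sW_S$ are closed under $[-1]$. Note that $\sV_{S\oplus S'}=\sV_S\cap\sV_{S'}$. The object $S$ is a \emph{weak generator} if $\sV_S\cap\sW_S=0$.

\subsection{Approximations and torsion pairs}

An \emph{$\sA$-precover} of $Y$ is a morphism $A\to Y$ with $A\in\sA$ through which every morphism from an object of $\sA$ to $Y$ factors. If every object has one, $\sA$ is \emph{precovering}. \emph{Preenvelopes} are defined dually.

A \emph{torsion pair} is a pair $(\sA,\sB)$ of additive subcategories closed under summands, with $\Hom(\sA,\sB)=0$ and $\sT=\sA*\sB$. These conditions force $\sA={}^\perp\sB$. One calls $\sB$ the \emph{coaisle}. The pair is a \emph{t-structure} if $\sA[1]\subseteq\sA$, and a \emph{co-t-structure} if $\sA[-1]\subseteq\sA$.

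\subsection{Homotopy colimits}

Suppose that $\sT$ has coproducts. The \emph{homotopy colimit} of a sequence of morphisms $f_i\colon Y_i\to Y_{i+1}$, $i\geq0$, is the cone of
\[
1-f\colon\coprod_{i\geq0}Y_i\longrightarrow\coprod_{i\geq0}Y_i,
\]
where $f$ has components $f_i$. We use the following standard facts.
\begin{enumerate}[label=(H\arabic*)]
\item Passing to an infinite subsequence does not change the homotopy colimit, up to isomorphism \cite[Lemma 1.7.1]{Ne}.
\item A sequence of identity morphisms of $Y$ has homotopy colimit $Y$ \cite[Lemma 1.6.6]{Ne}.
\item Coproducts of triangles are triangles \cite[dual of Proposition 1.2.1]{Ne}, and every commutative square extends to a $3\times3$ diagram whose rows and columns are triangles \cite[Proposition 1.1.11]{BBD}.
\end{enumerate}

\section{(Pre)silting objects and truncations}\label{sec:silting}

\subsection{The classic and the large setting}

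\begin{definition}
An object $P$ of $\sT$ is
\begin{itemize}
\item \emph{classic presilting} if $P\in\sV_P$;
\item \emph{classic silting} if $P\in\sV_P$ and $\thick(P)=\sT$.
\end{itemize}
When $\sT$ has set-indexed coproducts, $P$ is
\begin{itemize}
\item \emph{large presilting} if $P\in\sV_P$ and $\sV_P$ is closed under coproducts;
\item \emph{large silting} if $(\sV_P,\sW_P)$ is a t-structure.
\end{itemize}
\end{definition}

If $P$ is large silting, then $\sV_P={}^\perp\sW_P$, so $P$ is large presilting and a weak generator.

We treat two settings in parallel. In the \emph{classic setting}, $\add(T)$ is assumed to be precovering for all $T$, ``(pre)silting'' means classic (pre)silting, and the \emph{additive closure} of $T$ is $\add(T)$. In the \emph{large setting}, $\sT$ is assumed to have set-indexed coproducts, ``(pre)silting'' means large (pre)silting, and the additive closure of $T$ is $\Add(T)$.

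Additive closures are precovering in the large setting too, by means of the canonical morphisms $T^{(\Hom(T,Y))}\to Y$. In both settings, if $P$ is presilting, then $\sV_P$ contains the additive closure of each of its objects.

\begin{lemma}[cf.~{\cite[Proposition 2.4]{AI}}]\label{bounded}
Let $\sP$ be a subcategory with $\sP\geq\sP$. If $A,B\in\thick(\sP)$, then $\Hom(A,B[i])=0$ for all sufficiently large $i$.
\end{lemma}

\begin{proof}
The assertion holds for $A,B\in\sP$. When either variable is fixed, it defines a thick subcategory in the other.
\end{proof}

\subsection{Resolutions}

In the next lemma $S$ need not be presilting. This will allow us to take $S=X\oplus M$.

\begin{lemma}\label{resolution}
Let $S$ be an object, and let $\sP\subseteq\sV_S$ be a precovering subcategory of $\sT$. Assume that every morphism from $S$ to an object of $\sV_S$ factors through an object of $\sP$. Then, for all $k\geq0$,
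\[
\sV_S\subseteq\sP*\sP[1]*\cdots*\sP[k]*\sV_S[k+1].
\]
In particular, if $Y\in\sV_S$ and $\Hom(Y,\sV_S[k+1])=0$, then $Y$ is a summand of an object of $\sP*\cdots*\sP[k]$.
\end{lemma}

\begin{proof}
For $Y\in\sV_S$, complete a $\sP$-precover to a triangle $P\to Y\to C\to P[1]$. For $i\geq0$ consider the exact sequence
\[
\Hom(S,P[i])\to\Hom(S,Y[i])\to\Hom(S,C[i])\to\Hom(S,P[i+1])=0.
\]
The first map is onto: for $i=0$ by the factorisation assumption, and for $i>0$ because its target vanishes. Hence $C\in\sV_S[1]$. Thus $\sV_S\subseteq\sP*\sV_S[1]$, and iteration gives the inclusion. For the last assertion, take a triangle $A\to Y\to B\to A[1]$ with $A\in\sP*\cdots*\sP[k]$ and $B\in\sV_S[k+1]$. Its second morphism is zero, so its first is a split epimorphism.
\end{proof}

\begin{corollary}[cf.~{\cite[Proposition 3.2]{IY}}]\label{truncation}
In either setting, let $P$ be presilting with additive closure $\sP$, and let $Y\in\sV_P[-k]$ with $k>0$. There is a triangle $U\to Y\to Y'\to U[1]$ with
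\[
Y'\in\sV_P\quad\text{and}\quad U\in\sP[-k]*\cdots*\sP[-1]\subseteq\sU_P\cap\thick(\sP).
\]
\end{corollary}

\begin{proof}
Lemma~\ref{resolution} with $S=P$ gives $Y[k]\in\sP*\cdots*\sP[k-1]*\sV_P[k]$.
\end{proof}

\subsection{Recognising large silting objects}

The following result is due to Breaz in this generality. The proof is a condensed form of his.

\begin{proposition}[{\cite[Corollary 2.7]{Br}}]\label{recognition}
In the large setting, a presilting weak generator $N$ is silting.
\end{proposition}

\begin{proof}
The subcategory $\sA=\sV_N\cap{}^\perp\sW_N$ contains $\Add(N)$ and is closed under $[1]$, extensions and coproducts. It suffices to find, for each $Y$, a triangle $A\to Y\to Z\to A[1]$ with $A\in\sA$ and $Z\in\sW_N$. Indeed, for $Y\in\sV_N$ we then have $Z\in\sV_N\cap\sW_N=0$, so that $\sV_N=\sA$.

Put $Y_0=Y$, and let $Y_i\to Y_{i+1}$ be the morphism to the cone of an $\Add(N[i])$-precover of $Y_i$. The long exact sequences show inductively that
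\begin{equation}\label{killed}
\Hom(N[j],Y_k)=0\quad\text{for }0\leq j<k.
\end{equation}
Let $Z$ be the homotopy colimit, and fix $k\geq0$. For $i\geq k$, the cone $C_i$ of $Y_k\to Y_i$ lies in $\sA[k+1]$ by the octahedral axiom. The morphism $\coprod_{i\geq k}Y_k\to\coprod_{i\geq k}Y_i$ commutes with the endomorphisms defining the two homotopy colimits. So (H1)--(H3) give a triangle
\[
Y_k\to Z\to D_k\to Y_k[1]
\]
in which $D_k$ is the cone of an endomorphism of $\coprod_{i\geq k}C_i$. Therefore $D_k\in\sA[k+1]\subseteq\sV_N[k+1]$. Together with \eqref{killed} this yields $\Hom(N[j],Z)=0$ for $0\leq j<k$. As $k$ is arbitrary, $Z\in\sW_N$. The case $k=0$ gives the required triangle, with $A=D_0[-1]$.
\end{proof}

\section{Complements}\label{sec:complements}

In either setting, a \emph{complement} of a presilting object $X$ is an object $V$ for which $X\oplus V$ is silting.

\subsection{Intermediate presilting objects}

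Let $X$ be presilting and $M$ silting. Since $\sV_X$ and $\sV_M$ contain the additive closures of their objects, condition (i) says precisely that
\begin{equation}\label{intermediate}
X\in\sV_M\quad\text{and}\quad M[n]\in\sV_X
\end{equation}
for some $n>0$. In that case both $X$ and $M[n]$ belong to
\[
\sV:=\sV_X\cap\sV_M=\sV_{X\oplus M}.
\]

\begin{proposition}\label{completion}
In either setting, let $X$ be presilting and $M$ silting, and assume \eqref{intermediate}. Let $M\to V$ be a $\sV$-preenvelope with $\Hom(V,\sV[1])=0$. Then $N=X\oplus V$ is silting, $\sV_N=\sV$, and $M\in\thick(\sN)$, where $\sN$ is the additive closure of $N$.
\end{proposition}

\begin{proof}
We have $\sN\subseteq\sV$, and every morphism from $X\oplus M$ to an object of $\sV$ factors through $X\oplus V$. So Lemma~\ref{resolution} applies with $S=X\oplus M$ and $\sP=\sN$. Since $M[n]\in\sV$ and $\Hom(M[n],\sV[n+1])=0$, it shows that $M$ is a summand of an object of
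\[
\sN[-n]*\cdots*\sN[-1]*\sN.
\]
Hence $M\in\thick(\sN)$ and $\sV_N\subseteq\sV_M$. It follows that $\sV_N\subseteq\sV$, and the reverse inclusion holds because $\Hom(X\oplus V,\sV[1])=0$. Thus $N\in\sV=\sV_N$.

In the classic setting, $\thick(N)\supseteq\thick(M)=\sT$, so $N$ is silting. In the large setting, $\sV_N=\sV_X\cap\sV_M$ is closed under coproducts, and $N$ is a weak generator because $\thick(\sN)$ contains the weak generator $M$. So $N$ is silting by Proposition~\ref{recognition}.
\end{proof}

\subsection{Complements in the large setting}

With coproducts available, the preenvelope always exists.

\begin{proposition}\label{alternate}
In the large setting, let $X$ be presilting and $M$ silting, and assume \eqref{intermediate}. Then there is a $\sV$-preenvelope $M\to V$ with $\Hom(V,\sV[1])=0$.
\end{proposition}

\begin{proof}
The increasing union $\sB=\bigcup_{k>0}\sV[-k]$ is a thick subcategory, and it contains $\Add(X)$ and $\Add(M)$ by \eqref{intermediate}. Corollary~\ref{truncation} therefore applies to every object of $\sB$, with $P=X$ or $P=M$, and gives a triangle in $\sB$. Start with $Y_0=M$ and use $P=X$ and $P=M$ alternately. We obtain triangles
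\[
U_i\longrightarrow Y_i\xrightarrow{\ f_i\ }Y_{i+1}\longrightarrow U_i[1]\qquad(i\geq0),
\]
with $Y_i\in\sV_M$ for even $i$ and $Y_i\in\sV_X$ for odd $i$. Each $U_i$ lies in $\sU_X$ or in $\sU_M$, hence in ${}^\perp\sV$. Let $V$ be the homotopy colimit of the $f_i$, and let $M=Y_0\to V$ be the canonical morphism.

By (H1), $V$ is the cone of an endomorphism of $\coprod Y_{2i}\in\sV_M$, and also the cone of an endomorphism of $\coprod Y_{2i+1}\in\sV_X$. Thus $V\in\sV$.

Now let $Z\in\sV$. Since $\Hom(U_i,Z)=0$, the map $\Hom(f_i,Z)$ is surjective and the map $\Hom(f_i,Z[1])$ is injective. As $\Hom(M,Z[1])=0$, injectivity gives $\Hom(Y_i,Z[1])=0$ for all $i$. The triangle defining $V$ therefore yields an exact sequence
\[
\Hom(V,Z)\to\prod_{i\geq0}\Hom(Y_i,Z)\xrightarrow{\ d\ }\prod_{i\geq0}\Hom(Y_i,Z)\to\Hom(V,Z[1])\to0,
\]
where $d((g_i)_i)=(g_i-g_{i+1}f_i)_i$. Given any $g_0\colon M\to Z$ and any family $(h_i)_i$, surjectivity lets us solve the equations $g_{i+1}f_i=g_i-h_i$ successively for $g_1,g_2,\dots$. Hence $d$ is onto, and $\Hom(V,Z[1])=0$. Taking all $h_i=0$ shows that $g_0$ factors through $M\to V$.
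\end{proof}

We can now prove all assertions of \cite[Theorem 4.6]{APV}, with no condition on $\sT$ beyond the existence of coproducts.

\begin{theorem}\label{large}
Let $\sT$ be a triangulated category with set-indexed coproducts. For a large presilting object $X$, the following are equivalent:
\begin{enumerate}
\item $X$ admits a complement;
\item $X\in\thick(\Add(M))$ for some large silting object $M$;
\item $\Add(M)\geq\Add(X)\geq\Add(M[n])$ for some large silting object $M$ and some $n>0$.
\end{enumerate}
Given $M$ as in {\rm (2)} or {\rm (3)}, the complement $V$ can be chosen so that
\[
\thick(\Add(X\oplus V))=\thick(\Add(M)).
\]
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): If $V$ is a complement, take $M=X\oplus V$.

(2) $\Rightarrow$ (3): Lemma~\ref{bounded}, applied to $\Add(M)$, gives $k>0$ with $X[k]\in\sV_M$ and $M[k]\in\sV_X$. Then \eqref{intermediate} holds for the silting object $M[-k]$ and $n=2k$. Replacing $M$ by $M[-k]$ does not change $\thick(\Add(M))$.

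(3) $\Rightarrow$ (1): Propositions~\ref{alternate} and~\ref{completion} give a silting object $N=X\oplus V$.

It remains to compare the thick subcategories. We know that $\sV_N=\sV\subseteq\sV_M$. Also $M[j]\in\sV_N$ for all $j\geq n$, so $\sW_N\subseteq\sW_M[n]$. Taking left orthogonals, we obtain
\[
\sV_M[n]\subseteq\sV_N\subseteq\sV_M.
\]
Every $Y\in\Add(N)$ therefore lies in $\sV_M$ and satisfies $\Hom(Y,\sV_M[n+1])=0$. By Lemma~\ref{resolution} with $S=M$, it lies in $\thick(\Add(M))$. Likewise, every $Y\in\Add(M[n])$ lies in $\sV_N$ and satisfies $\Hom(Y,\sV_N[n+1])=0$, so it lies in $\thick(\Add(N))$.
\end{proof}

\subsection{Complements in the classic setting}

Here the preenvelope is supplied by condition (ii). The resulting statement is \cite[Theorem 4.11]{APV}.

\begin{theorem}\label{classic}
Let $\sT$ be a triangulated category in which $\add(T)$ is precovering for every object $T$. For a classic presilting object $X$, the following are equivalent:
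\begin{enumerate}
\item $X$ admits a complement;
\item for some classic silting object $M$ with $\add(M)\geq\add(X)$, the pair $({}^\perp\sV,\sV)$ with $\sV=\sV_X\cap\sV_M$ is a co-t-structure.
\end{enumerate}
Any such $M$ satisfies $\add(X)\geq\add(M[n])$ for some $n>0$.
\end{theorem}

\begin{proof}
Under either condition $\sT$ has a classic silting object. By Lemma~\ref{bounded}, for any two objects $P$ and $Y$ there is then $k>0$ with $Y\in\sV_P[-k]$. This proves the last assertion. By Corollary~\ref{truncation}, it also shows that $(\sU_P,\sV_P)$ is a co-t-structure for every classic presilting object $P$.

(1) $\Rightarrow$ (2): If $V$ is a complement, take $M=X\oplus V$. Then $X\in\sV_M=\sV$, and $({}^\perp\sV,\sV)=(\sU_M,\sV_M)$ is a co-t-structure.

(2) $\Rightarrow$ (1): By the first paragraph, \eqref{intermediate} holds. Choose a triangle $U\to M\to V\to U[1]$ with $U\in{}^\perp\sV$ and $V\in\sV$. Since $\Hom(U,\sV)=0$ and $\Hom(M,\sV[1])=0$, the morphism $M\to V$ is a $\sV$-preenvelope and $\Hom(V,\sV[1])=0$. So $V$ is a complement by Proposition~\ref{completion}.
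\end{proof}

\section{Applications}\label{sec:applications}

When $n=1$, the first truncation already lands in $\sV$. This gives the familiar Bongartz completion in both settings; compare \cite[Proposition 5.4]{APV}.

\begin{corollary}[Bongartz completion]
In either setting, let $X$ be presilting and $M$ silting, with additive closures satisfying $\sM\geq\sX\geq\sM[1]$. There is a triangle $X'[-1]\to M\to V\to X'$ in which $X'\in\sX$ and $V$ is a complement of $X$.
\end{corollary}

\begin{proof}
Corollary~\ref{truncation}, with $P=X$ and $k=1$, gives such a triangle with $X'\in\sX$ and $V\in\sV_X$. As $M$ and $X'$ lie in $\sV_M$, so does $V$. Since $\Hom(X'\oplus M,\sV[1])=0$, the morphism $M\to V$ satisfies the hypotheses of Proposition~\ref{completion}.
\end{proof}

Because Theorem~\ref{large} does not require compact generation, it can be applied to opposite categories. Suppose that $\sT$ has set-indexed products. An object is \emph{cosilting} if it is large silting in $\sT^{\mathrm{op}}$.

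\begin{corollary}[Cosilting completion]
Let $X$ be an object such that the class $\{Y\mid\Hom(Y,X[i])=0\text{ for all }i>0\}$ contains $X$ and is closed under products. Then $X$ is a summand of a cosilting object if and only if, for some cosilting object $C$, it lies in the thick subcategory generated by the products of copies of $C$.
\end{corollary}

\begin{proof}
This is the equivalence of (1) and (2) in Theorem~\ref{large} for $\sT^{\mathrm{op}}$.
\end{proof}

\end{document}
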